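# Optimal block designs with many treatments: the John–Mitchell conjecture and resolvable designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** John and Mitchell conjectured in 1977 that optimal block designs are regular graph designs whenever such designs exist. We settle the conjecture for the D- and A-criteria, for every block size $k$ and replication $r$, once the number of treatments exceeds a fixed power of $kr$. In this range it is always true for D-optimality. It is true for A-optimality if and only if $(k-1)(r-1)\ge3$. We also prove that A- and D-optimal resolvable designs have all concurrences at most one, and that their incidence graphs have logarithmic girth.

## 1. Introduction

Let $k,r\ge2$ be integers with $k\mid vr$. A *design* $G$ assigns $v$ treatments to the units of $b=vr/k$ blocks of size $k$. We identify it with its bipartite incidence multigraph on treatments and blocks, which has one edge for each unit. Blocks have degree $k$. The degrees $d_u$ of the treatments are arbitrary, with mean $r$.

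A design is *equireplicate* if every $d_u=r$, and *binary* if it has no multiple edges. It is *resolvable* if its blocks split into $r$ replicates, each containing every treatment once. The *concurrence* of two treatments in a binary design is the number of blocks containing both. A *regular graph design* is a binary equireplicate design whose concurrences differ by at most one.

If $M$ is the $v\times b$ incidence matrix, the information matrix is
$$C=\operatorname{diag}(d_u)-k^{-1}MM^{\mathsf T},$$
with eigenvalues $0=z_0\le z_1\le\dots\le z_{v-1}$. A design is *D-optimal* or *A-optimal* in a class if it minimizes, respectively,
$$\Phi_0=-\sum_{i\ge1}\log z_i\qquad\text{or}\qquad \Phi_1=\sum_{i\ge1}1/z_i .$$
Both are infinite for disconnected designs. See [2] for background.

### Previous results

Exact optimality is known mainly for special structures. Examples are balanced incomplete block designs [13], certain group divisible designs [7] and, among resolvable designs, the affine ones [3]. Morgan and Reck [17] treated resolvable designs with two blocks per replicate. They note that in most applications the number of treatments is large relative to the number of replicates. With many blocks per replicate, designs are chosen in practice by keeping concurrences low and short circuits few [18, 19].

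The general conjecture is due to John and Mitchell [11]: *if a regular graph design exists, then every optimal design is one.* Cheng [8] proved it for fixed $v,k$ and sufficiently many blocks; see also [6]. The opposite regime, with many treatments, has produced counterexamples for the A-criterion. These occur at $(k,r)=(2,2)$ (see Bailey [1]) and at $(2,3)$ (Johnson and Walters [12]).

For $k=2$, a design is a graph of average degree $r$, and the D-criterion counts its spanning trees. McKay [15] found the maximal exponential growth rate among regular graphs. Boesch [4] conjectured that maximizers among all simple graphs are almost regular. Petingi and Rodríguez [20] proved this for large graphs with sparse complements; see [21] for recent work.

The A-criterion for $k=2$ is the average effective resistance. Johnson and Walters showed that its limiting minimum lies between $2/(r-1)$ and $2(r-1)/(r(r-2))$.

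### New results

Throughout, put
$$m=(k-1)(r-1),\qquad \Lambda=kr\log v .$$
All implied constants are absolute. There is an absolute constant $K$ such that both theorems below hold whenever $v\ge(kr)^K$.

**Theorem 1.** *In the class of all designs:*

*(a) Every D-optimal design is equireplicate and binary, with all concurrences at most one.*

*(b) If $m\ge3$, the same holds for every A-optimal design.*

*(c) In the remaining cases $(k,r)=(2,2),(2,3),(3,2)$, no A-optimal design is equireplicate.*

The first two cases of (c) are the known counterexamples.

**Theorem 2.** *Let $m\ge2$. Let $G$ be A- or D-optimal among equireplicate designs or, when $k\mid v$, among resolvable designs. Then $z_1\ge\Lambda^{-O(1)}$, and the girth $g$ of $G$ satisfies*
$$m^{g/2}\ge v\,\Lambda^{-O(1)}.$$
*In particular $g\ge6$, so $G$ is binary with all concurrences at most one. If $G$ is A-optimal, then*
$$\Big|\Phi_1(G)-\frac{k(r-1)}{r(kr-k-r)}\,v\Big|\le\Lambda^{O(1)}.$$

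For fixed $k,r$, this girth is asymptotically half the Moore upper bound. For $m\ge3$, the theorems show that the best efficiency factor $(v-1)/(r\Phi_1)$ is $1-r/(k(r-1))$, up to an error $\Lambda^{O(1)}/v$, whether or not resolvability is required. Taking $k=2$ gives the following.

**Corollary 3.** *Let $r\ge3$ and $v\ge(2r)^K$, with $vr$ even. Among graphs with $v$ vertices and $vr/2$ edges, those with the most spanning trees are simple and regular. So are those of least average resistance when $r\ge4$, and that minimum tends to $2(r-1)/(r(r-2))$ as $v\to\infty$.*

This proves Boesch's conjecture for integer average degrees up to a small power of $v$. It also closes the Johnson–Walters gap for every integer $r\ge4$.

We do not compute $K$. We make no claim about $v<(kr)^K$, about non-integer $r$, or about the E-criterion.

### Method

Following McKay [15] and Lyons [14], we express the criteria through closed walks. Contractible walks give a term that depends only on the universal covering tree, known in statistical physics as the Bethe approximation. Section 3 shows that every unequal replication increases this term by a definite amount. Section 5 removes all unequal replications at once, with a much smaller increase in the non-contractible term.

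We assume $m\ge2$ until Section 6. No implied constant depends on $K$. Taking $K$ large therefore makes $v$ large, and makes each of the finitely many quantities $\Lambda^{O(1)}$ below smaller than $v^{1/10}$.

## 2. Closed walks

Fix $\alpha=0$ for the D-criterion or $\alpha=1$ for the A-criterion. Put $\phi(z)=-\log z$ or $\phi(z)=1/z$ accordingly, and $d\omega=s^{\alpha-1}ds$. Then
$$\int_0^\infty(e^{-sz}-e^{-sz'})\,d\omega=\phi(z)-\phi(z')\qquad(z,z'>0).$$

The matrix $e^{-sC}$ describes a Markov chain on treatments. At $u$ it waits an exponential time of rate $d_u$, and then makes a *jump* consisting of two steps of simple random walk on $G$. Counting measure is stationary. The *weight* of a set of trajectories of duration $s$ is its probability summed over all starting treatments. Thus the closed trajectories have weight $\operatorname{tr}e^{-sC}$.

For connected $G$, let $\widetilde C$ be the corresponding operator on the universal covering tree. Let $\mu_G$ be the sum of its spectral measures at one lift of each treatment. The contractible closed trajectories have weight $\int e^{-sz}d\mu_G$.

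If $G$ is equireplicate, then $\mu_G=v\nu$, where $\nu$ is the spectral measure for the $(r,k)$-biregular tree. The adjacency operator of that tree has norm $\sqrt{r-1}+\sqrt{k-1}$ [10]. Hence $\nu$ is supported in
$$[(\sqrt m-1)^2/k,\ r]\subset[1/20,\ r],$$
where we used $m\ge2$ and $k\le m+1$. Define
$$\Delta_G(s)=\operatorname{tr}e^{-sC}-v\int e^{-sz}d\nu,\qquad \beta_G(s)=\int e^{-sz}\,d(\mu_G-v\nu).$$
Then $\Delta_G-\beta_G\ge0$ is the weight of the non-contractible closed trajectories. Optimal designs minimize
$$E(G)=\Phi_\alpha(G)+\phi(1)-v\int\phi\,d\nu=\int_0^\infty(\Delta_G-1+e^{-s})\,d\omega .$$
Write $E^T(G)$ for the last integral taken over $[0,T]$. For $T\ge\Lambda^3$, bounding the exponential tails gives
$$E\ge E^T-v^{-2},\qquad\text{and}\qquad |E-E^T|\le2v^{-2}\ \text{ if }\ z_1\ge\max\Big\{\frac1v,\frac{4\log v}{T}\Big\}. \tag{1}$$

### Unequal replication

Put $N=\sum_u|d_u-r|$ and $X=\{u:d_u\ne r\}$. Then $|X|\le N$ and $\sum_{u\in X}d_u=r|X|$. By redistributing the edges at $X$ among the treatments of $X$, we obtain an equireplicate design $G^*$ with $G^*-X=G-X$. We claim that
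$$|\beta_G(s)|\le2rNs. \tag{2}$$

To see this, compare the contractible closed trajectories of $G$ and $G^*$. Those avoiding $X$ have the same weight in both. The weights of those that sit in $X$ without jumping differ by at most $Ns$. All others make a jump from $X$, so by stationarity they have weight at most $sr|X|$ in either design.

### Cycles

A *cyclic walk* is a nonempty closed walk that never immediately reverses an edge, even when read cyclically. Erasing backtracks from a non-contractible closed walk leaves a *tail*, then a cyclic walk called the *core*, then the reversed tail.

A *partial design* is a bipartite multigraph $H$ on the treatments and blocks, with degrees at most $r$ and $k$ respectively. Put
$$c_j(H)=m^{-j}\,\#\{\text{cyclic walks of length }2j\text{ in }H\text{ starting at a treatment}\}.$$
Equally many start at a block, and $c_j(H)\le2v$.

**Lemma 4.** *There are functions $h_j\ge0$, depending only on $k,r$, with the following property. If $H$ is a subgraph of an equireplicate design, the closed trajectories of that design with core in $H$ have weight*
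$$W_H(s)=\sum_{j\ge1}c_j(H)h_j(s).$$
*Moreover,*
$$\sum_jh_j(s)\le4\min(1,rs),\qquad h_j(s)\le\frac{(rs)^j}{j!},\qquad \int_0^Th_j\,d\omega\ge\frac1{12rT}\quad(T\ge7j).$$

*Proof.* Let $2Y_s$ be the distance of the chain on the biregular tree from its start. Given $Y_s=i\ge1$, the reduced walk is uniform among $\frac r{r-1}m^i$ possibilities.

A tail of length $\ell$ ends at a treatment or a block according to the parity of $\ell$. The number $a_\ell$ of such tails that can be attached to a given core does not depend on the core. Also $a_0=1$ and $a_\ell\le m^{\lceil\ell/2\rceil}$. So we may take
$$h_j(s)=\frac{r-1}r\sum_{\ell\ge0}a_\ell m^{-\ell}\,\mathbb P(Y_s=j+\ell).$$
The upper bounds follow because $a_\ell m^{-\ell}\le1$, $\sum_\ell a_\ell m^{-\ell}\le4$, and $Y_s$ is at most the number of jumps, which is Poisson with mean $rs$.

The process $Y$ increases by one at rate at least $m/k$ and decreases by one at rate at most $1/k$. Its drift is therefore at least $1/3$, and it hits $j$ by time $6j$ with probability at least $1/2$. It then stays for time $1/r$ with probability at least $1/e$. Since $h_j\ge\frac12\mathbb P(Y_s=j)$ and $s^{\alpha-1}\ge1/T$ on $(0,T]$, the lower bound follows. ∎

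In particular, $\Delta_G=W_G$ for equireplicate $G$. Long cores are negligible: if $T\ge\Lambda^3$ and $J=\lceil10rT\rceil$, the second bound gives
$$\sum_{j>J}c_j(H)h_j(s)\le s/v\qquad(0\le s\le T). \tag{3}$$

## 3. The tree term penalizes unequal replication

Put $\eta=c_0k^{-4}r^{-7}$, where $c_0\in(0,1)$ is a sufficiently small absolute constant.

**Proposition 5.** *Suppose that $\alpha=0$, or that $\alpha=1$ and $m\ge3$. For every connected design and every $0<t\le1/40$,*
$$\int_0^\infty\beta_G(s)e^{-ts}\,d\omega=\int\phi(z+t)\,d(\mu_G-v\nu)\ge\eta N. \tag{4}$$

### 3.1 Green functions

On the universal cover, let $Q$ be the graph Laplacian with $t$ added to the diagonal at each treatment. It is positive and boundedly invertible. Its Schur complement on the treatments is $\widetilde C+t$. Put $\gamma_u=(Q^{-1})_{uu}$.

For an edge $e=uB$, put $w_e=\gamma_u-(Q^{-1})_{uB}$. The $(u,u)$ entry of $QQ^{-1}=I$ reads
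$$t\gamma_u+\sum_{e\ni u}w_e=1. \tag{5}$$
Take the principal submatrix of $Q$ on the side of $e$ containing $u$, and let $y_e$ be the $(u,u)$ entry of its inverse. The quadratic form of this submatrix at $\psi$ is at least $(1+t)\psi(u)^2$, so $0<y_e<1$.

Number the edges at a block, and their treatments, by $1,\dots,k$. Block inversion gives
$$S=k-\sum_iy_i,\qquad \gamma_i=y_i+\frac{y_i^2}S,\qquad w_i=y_i\Big(1-\frac{1-y_i}S\Big)\in[0,1]. \tag{6}$$
All these quantities are invariant under deck transformations, so they are defined on $G$.

Write $y_*,\gamma_*,w_*$ for their values on the biregular tree. Then $\gamma_*=\int(z+t)^{-1}d\nu$ lies in $[1/(r+t),20]$, and $w_*=(k-1)y_*/k$. By (5), for $t\le1/40$,
$$y_*\le\frac k{r(k-1)},\qquad w_*\ge\frac1{2r}. \tag{7}$$
Letting $t\to0$ in (5) and (6) also gives
$$\int z^{-1}d\nu=\frac{k(r-1)}{r(kr-k-r)}. \tag{8}$$

### 3.2 The A-criterion

Assume $m\ge3$. Define
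$$F(a)=a^2+\frac{a^3}{k(1-a)},\qquad \lambda=F'(y_*).$$
Using (6), put $\Psi(y)=\sum_iw_i(\gamma_i-\lambda)$ for $y\in(0,1)^k$, and $\Psi_*=\Psi(y_*,\dots,y_*)$.

**Lemma 6.** *We have $0<\lambda\le3$ and, for an absolute constant $c>0$,*
$$\Psi(y)-\Psi_*\ge ck^{-4}\sum_i(w_i-w_*)^4 .$$

*Proof.* Let $a=1-S/k$ be the mean of the $y_i$. Put
$$\delta_i=y_i-a,\qquad U=S^{-1}\sum_i\delta_i^2,\qquad D=|a-y_*|.$$
By (6),
$$S^2w_i(\gamma_i-\lambda)=y_i^4+(2S-1)y_i^3+S(S-1-\lambda)y_i^2-\lambda S(S-1)y_i .$$
Expand this quartic about $a$ and sum over $i$. The linear terms cancel, leaving
$$\Psi(y)=(k-1)\big(F(a)-\lambda a\big)+(\zeta-\lambda)U+S^{-2}\sum_i\delta_i^2\,y_i(y_i+2a+2S-1), \tag{9}$$
where
$$\zeta=\frac1S+3-\frac4k+\frac{(k-1)(k-3)}{k^2}S .$$

Since $F''\ge2$, the first term of (9) is at least $\Psi_*+(k-1)D^2$. Next, $2a+2S-1\ge1$, and Cauchy–Schwarz gives
$$\sum_i y_i\delta_i^2\ge\frac{(\sum_i y_i\delta_i)^2}{\sum_i y_i}\ge\frac{S^2U^2}k .$$
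Therefore
$$\Psi-\Psi_*\ge(k-1)D^2+(\zeta-\lambda)U+U^2/k. \tag{10}$$
We now use (7) to prove, in each case, that $\lambda\le3$ and
$$\Psi-\Psi_*\ge(D^2+U^2)/(10k). \tag{11}$$

*Case $k\ge5$.* Here $y_*\le2/3$, so $\lambda\le\frac43+\frac{20}{3k}<3$. Also $\zeta\ge\frac{11}5+\frac1S+\frac{8S}{25}>3$. So (10) gives (11).

*Case $k=3$.* Here $r\ge3$, so $y_*\le1/2$ and $\lambda\le5/3<\zeta$. Again (10) gives (11).

*Case $k=4$.* Here $y_*\le2/3$ and $F'(2/3)=3$, so $\lambda\le3-2(\frac23-y_*)$. Also
$$3-\zeta=\frac{3a}{4(1-a)}\Big(\frac23-a\Big)\le\frac32\Big(\frac23-a\Big)_+ .$$
Hence $\lambda-\zeta\le\frac32D$. The right side of (10) is then at least $3D^2-\frac32DU+\frac14U^2\ge(D^2+U^2)/40$.

*Case $k=2$.* Here $r\ge4$, so $y_*\le1/2$. The function $F'$ is convex, with $F'(0)=0$ and $F'(1/2)=2$. Thus $\lambda\le4y_*\le\frac52y_*+\frac34$.

We have $|\delta_1|=|\delta_2|\le\min(a,1-a)$, so $U\le a^2/(1-a)$ and $U\le1/2$. The last term of (9) is at least $U(3a-a^2)/S$, and
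$$\zeta+\frac{3a-a^2}S-\lambda=1+\frac52a+\frac{3a^2}{2(1-a)}-\lambda\ge\frac14+\frac32U-\frac52D\ge2U-\frac52D .$$
So (9) gives $\Psi-\Psi_*\ge D^2-\frac52DU+2U^2\ge(D^2+U^2)/20$. This completes the proof of (11).

Finally, $w_i=\frac{k-1}ky_i+y_i\delta_i/S$ and $\delta_i^2\le kU$. If $D\le1/6$, then $a\le5/6$ and $S\ge1/3$, so $|w_i-w_*|\le D+4\sqrt{kU}$. Otherwise $|w_i-w_*|\le1\le6D$. In both cases $(w_i-w_*)^4=O(k^2)(D^2+U^2)$, and (11) proves the lemma. ∎

*Proof of Proposition 5 for $\alpha=1$.* By (5), the sum of $\Psi$ over the blocks of $G$ is $\sum_u(\gamma_u-\lambda)(1-t\gamma_u)$. Likewise $b\Psi_*=v(\gamma_*-\lambda)(1-t\gamma_*)$. Subtracting and applying Lemma 6,
$$(1+t\lambda-2t\gamma_*)\sum_u(\gamma_u-\gamma_*)\ge\sum_u\Big[t(\gamma_u-\gamma_*)^2+ck^{-4}\sum_{e\ni u}(w_e-w_*)^4\Big].$$
The first factor on the left lies in $(0,2]$. The sum on the left is the quantity in (4).

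Suppose $j=|d_u-r|\ge1$, so that $d_u\le2rj$. By (5) and (7),
$$\frac j{2r}\le jw_*\le t|\gamma_u-\gamma_*|+\sum_{e\ni u}|w_e-w_*| .$$
One of the two terms on the right is at least $j/(4r)$. If it is the first, then $t(\gamma_u-\gamma_*)^2\ge j/(16r^2)$. If it is the second, Hölder's inequality gives
$$\sum_{e\ni u}(w_e-w_*)^4\ge\frac{(j/4r)^4}{d_u^3}\ge\frac j{2^{11}r^7}.$$
Summing over $u$ proves (4). ∎

### 3.3 The D-criterion

**Lemma 7.** *Let $Q$ be a finite symmetric positive definite matrix with nonpositive off-diagonal entries, and suppose $Q_{12}\le-1$. Let $0<\theta<1$. There are $s_1,s_2>0$ with $s_1s_2=\theta$ such that adding $1$ to $Q_{12}$ and $Q_{21}$, and subtracting $s_i$ from $Q_{ii}$ for $i=1,2$, gives a positive definite matrix $Q'$ with*
$$\det Q'\ge(1-\theta)\det Q .$$

*Proof.* The principal submatrix on the other indices is positive definite with nonpositive off-diagonal entries, so its inverse is entrywise nonnegative. Hence the Schur complement of $Q$ on $\{1,2\}$ has off-diagonal entry $-1-c$ with $c\ge0$. Call its diagonal entries $a_1,a_2$. Its determinant is $\ell_-\ell_+$, where $\ell_\pm=\sqrt{a_1a_2}\pm(1+c)$. Thus $\ell_->0$ and $\ell_+\ge\ell_-+2$.

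Put $\rho=\sqrt\theta$, $s_1=\rho\sqrt{a_1/a_2}$ and $s_2=\rho\sqrt{a_2/a_1}$. The new Schur complement has positive diagonal and determinant $(\ell_-+1-\rho)(\ell_+-1-\rho)>0$. The difference
$$(\ell_-+1-\rho)(\ell_+-1-\rho)-(1-\rho^2)\ell_-\ell_+$$
increases with $\ell_+$. At $\ell_+=\ell_-+2$ it equals $(\rho\ell_--1+\rho)^2\ge0$. ∎

*Proof of Proposition 5 for $\alpha=0$.* Put $y=y_*$, $x=1/(k-(k-1)y)$ and $\theta=xy$. Schur complementation on the biregular tree gives $1/y=r+t-(r-1)x$, and
$$\frac1{\gamma_*}=r+t-rx=\frac{1-\theta}y,\qquad k-ky=\frac{1-\theta}x .$$
It follows that, for all $t>0$,
$$v\int\log(z+t)\,d\nu+b\log k=v\log(r+t-rx)+b\log(k-ky)-vr\log(1-xy). \tag{12}$$
Indeed, the partial derivatives of the right side in $x$ and $y$ vanish. So both sides have $t$-derivative $v\gamma_*$, and their difference tends to zero as $t\to\infty$.

Now let $t\le1/40$. By (7), $x\le r/(k(r-1))\le3/4$ and $\theta\le1/m$. Hence $\kappa=\theta/(1-\theta)\le1$ and $\gamma_*(1-x)\ge1/(5r)$.

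Let $Q$ be the Laplacian of the finite graph $G$ with $t$ added at each treatment, so that $\det Q=k^b\det(C+t)$. Apply Lemma 7 to each of the $vr$ edges in turn. For $e=uB$, write the amounts subtracted at $u$ and $B$ as $x\sigma_e$ and $y/\sigma_e$. The final matrix is diagonal and positive. Comparing with (12) gives
$$\log\det(C+t)-v\int\log(z+t)\,d\nu\le\sum_u\log(1+\xi_u)+\sum_B\log(1+\xi_B),$$
where
$$\xi_u=\gamma_*(1-x)(d_u-r)+\kappa\sum_{e\ni u}(1-\sigma_e),\qquad \xi_B=\kappa\sum_{e\ni B}(1-\sigma_e^{-1}).$$

Put $\chi_e=|\sigma_e^{1/2}-\sigma_e^{-1/2}|$ and $Z_u=\kappa\sum_{e\ni u}\chi_e^2$. The sum of all the $\xi_u$ and $\xi_B$ is $-\sum_uZ_u$. So the upper bound above is at most
$$-\sum_u\big[Z_u+\xi_u-\log(1+\xi_u)\big].$$

Each bracket is nonnegative. Suppose $j=|d_u-r|\ge1$. If $|\xi_u|\ge j/(10r)$, the bracket is at least $j/(400r^2)$, because $\xi-\log(1+\xi)\ge\frac14\min(\xi^2,|\xi|)$. Otherwise, the inequality $|1-\sigma_e|\le\chi_e+\chi_e^2$ and Cauchy–Schwarz give
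$$\frac j{10r}\le\sqrt{2rjZ_u}+Z_u,$$
so $Z_u\ge j/(800r^3)$. Consequently
$$\log\det(C+t)\le v\int\log(z+t)\,d\nu-\frac N{800r^3}.$$

Apply this inequality to finite covers of $G$ with girth tending to infinity, and divide by the number of sheets. Such covers exist because free groups are residually finite. Their normalized spectral measures have uniformly bounded support and converge to $\mu_G$ in moments. The limit is (4). ∎

## 4. Two constructions

We first need one good competitor.

**Lemma 8.** *There is an equireplicate design, resolvable if $k\mid v$, with $E(G)\le O(\Lambda^{3\alpha}\log\Lambda)$.*

*Proof.* Let $q=1$ if $k\mid v$, and $q=\gcd(k,r)$ otherwise. Form a base graph with $k/q$ treatments and $r/q$ blocks, joining each treatment to each block by $q$ edges. Let $G$ be its random cover with $n=vq/k$ sheets, defined by an independent uniform permutation on each edge. If $q=1$, the fibres over the base blocks are replicates.

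*The spectral gap.* The base has cycle rank $1+(m-1)/q\ge2$. Take a spanning tree of depth at most two, rooted at a treatment. Two edges outside the tree give closed walks of length at most four. These induce independent uniform permutations of the root fibre.

By Friedman's theorem [9], the 4-regular multigraph defined by two such permutations has second adjacency eigenvalue at most $7/2$ with probability tending to one. Suppose this holds.

For a function $\psi$ on $G$, let $\mathcal E=\sum_{e=uB}(\psi(u)-\psi(B))^2$. A base walk of length $\ell$ induces a bijection $\pi$ of fibres with $\sum_a(\psi(a)-\psi(\pi a))^2\le\ell^2\mathcal E$. So if $\bar\psi$ is the mean over the root fibre, the sum of $(\psi-\bar\psi)^2$ over that fibre is $O(\mathcal E)$. Its sum over all treatments is therefore $O(k\mathcal E)$. The quadratic form of $C$ is the minimum of $\mathcal E$ over the values at blocks. Hence $1/z_1=O(k)$.

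*Cyclic walks.* We use the exposure argument of Broder and Shamir [5]. Let $T=\Lambda^3$ and $j\le\lceil10rT\rceil$. The base has at most $krm^{j-1}\le3m^j$ cyclic walks of length $2j$ starting at treatments.

Reveal a lift of one of them step by step. Call a step a *coincidence* if it uses a new edge and reaches a vertex already visited. Each step is a coincidence with conditional probability at most $4j/n$. A new edge reaches any specified vertex with probability at most $2/n$.

In particular, the expected number of walks from treatments going once round a cycle of length $2i\le2j$ is at most $6m^i$. A closed lift with only one coincidence goes round a single cycle, possibly several times. Therefore
$$\mathbb E\,c_j(G)\le m^{-j}\sum_{i\le j}6m^i+3n(2j)^2(4j/n)^2\le13 .$$

By Lemma 4, (3) and Markov's inequality, $\int_0^T\Delta_G\,d\omega=O(T^\alpha\log\Lambda)$ with probability at least $1/2$. Some cover also satisfies the gap bound, and (1) finishes the proof. ∎

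The second construction adds a missing edge while creating few cyclic walks. Write $\Sigma_J(H)=\sum_{j\le J}c_j(H)$.

**Lemma 9.** *Let $H$ be a partial design in which treatment $u$ has degree less than $r$ and block $B$ has degree less than $k$. For an edge $f=u'B'$, form $H_f$ by deleting $f$ and adding new edges $uB'$ and $u'B$. Every set of at least $v/2$ edges of $H$ contains an $f$ with*
$$\sum_{j\le J}\big(c_j(H_f)-c_j(H-f)\big)\le\frac{(krJ)^{O(1)}}v\big(1+\Sigma_J(H)\big).$$

*Proof.* Give a walk of length $\ell$ the *mass* $m^{-\ell/2}$. In a partial design, the non-backtracking walks of a given length from a given vertex have total mass at most $kr$.

We bound the mass, summed over all $f$, of the cyclic walks in $H_f$ that have length at most $2J$ and use a new edge. By rotation and reversal, at the cost of a factor $4J$, we may assume that the first step is along a new edge, from $u$ to $B'$ or from $B$ to $u'$.

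Let $P$ be the maximal segment in $H-f$ following that step. It may be empty, and it ends in $\{u,B,u',B'\}$. Given $f$ and $P$, the possible remainders have mass at most $2Jkr$. It remains to sum the mass of $P$ over the pairs $(f,P)$.

1. *$P$ ends at $u$ or $B$.* Read $P$ backwards, and then choose $f$ among the edges at its other end. The total is at most $4J(kr)^2$.
2. *$P$ joins the two ends of $f$.* Then $P$ followed by $f$ is a cyclic walk in $H$, which determines the pair. The total is at most $2kr\,\Sigma_J(H)$.
3. *$P$ returns to its start, which is neither $u$ nor $B$.* That vertex meets only one new edge, so $P$ is nonempty. It consists of a core in $H$ and a tail. Summing over tails costs a factor $\sum_\ell m^{\lceil\ell/2\rceil-\ell}\le4$, and choosing $f$ costs a factor $kr$. The total is at most $8kr\,\Sigma_J(H)$.

Averaging over the given set of edges proves the lemma. ∎

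## 5. The structure of optimal designs

Let $G$ be optimal in one of two settings:

- **(I)** among all designs, with $\alpha=0$ or $m\ge3$;
- **(II)** among equireplicate designs, or among resolvable designs.

By Lemma 8, $G$ is connected and $E(G)\le O(\Lambda^{3\alpha}\log\Lambda)$. Inequality (4) holds in both settings, since in (II) both sides vanish.

### 5.1 First estimates

Take $T=\Lambda^3$ and $t=\eta/(8rT^3)$. Split the integrand of $E(G)$ as
$$\Delta_Ge^{-ts}+(e^{-s}-e^{-ts})+e^{-z_1s}(1-e^{-ts})+(\Delta_G-1-e^{-z_1s})(1-e^{-ts}).$$

The first term integrates to at least $\eta N$, by (4) and $\Delta_G\ge\beta_G$. The next two together integrate to at least $\phi(z_1)-2\phi(t)$.

In the last term, the first factor is at least $-2rNs-2$ by (2). It is also at least $-ve^{-s/20}$. Use the first bound on $[0,T]$ and the second beyond $T$. The integral is then at least $-\eta N/4-2$. Altogether,
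$$E(G)\ge\tfrac34\eta N+\phi(z_1)-2\phi(t)-2 .$$
Since $z_1\le\operatorname{tr}C/(v-1)\le2r$, we have $\phi(z_1)\ge-\log2r$. Comparison with the upper bound on $E(G)$ gives, for either criterion,
$$N\le\Lambda^{O(1)},\qquad z_1\ge\Lambda^{-O(1)},\qquad |E(G)|\le\Lambda^{O(1)}. \tag{13}$$
With (8), this proves the assertions about $z_1$ and $\Phi_1$ in Theorem 2. By (1) we also have
$$\int_0^{T'}\Delta_G\,d\omega\le T'+\Lambda^{O(1)}\qquad(T'\ge\Lambda^3). \tag{14}$$

### 5.2 Optimal designs are equireplicate

Suppose, in setting (I), that $N\ge1$. We construct a strictly better design. Choose new parameters
$$T_1=\max\Big\{\Lambda^3,\frac{2\log v}{z_1}\Big\},\quad T=4T_1\log v,\quad J=\lceil10rT\rceil,\quad t=\frac\eta{8rT^3},\quad \varepsilon=\frac{\eta t}{16T^2}.$$
Let $R$ be the least positive integer with $rNm^{-R}\le\varepsilon/2$. By (13), each of $T$, $J$, $1/\varepsilon$ and $m^R$ is at most $\Lambda^{O(1)}$.

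**Deleting a neighbourhood of $X$.** In $G^*$, delete every edge with an end at distance less than $2R$ from $X$. This removes at most $\Lambda^{O(1)}$ edges and leaves a partial design $H$, all of whose edges lie in $G-X$. We claim that
$$\Delta_G(s)-\beta_G(s)\ge W_H(s)-\varepsilon s/2\qquad(s\ge0). \tag{15}$$

The closed trajectories of $G^*$ with core in $H$ have weight $W_H(s)$. Those avoiding $X$ are non-contractible closed trajectories of $G$, with the same weight. So it suffices to bound the weight of those meeting $X$.

A closed walk with $j$ jumps that meets $X$ is one of at most $j$ rotations of a closed walk starting in $X$. If the core lies in $H$, the latter walk has a tail of length at least $2R$. The last $2R$ edges of its reduced walk are then determined by the earlier ones. Such reduced walks form a fraction at most $m^{-R}$ of all reduced walks with the same start and length.

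The mean number of jumps is $rs$. Hence the weight in question is at most $rs|X|m^{-R}\le\varepsilon s/2$, which proves (15).

**Completing $H$.** Integrate (15) over $[0,7J]$. By (2), (14) and the lower bound in Lemma 4, we get $\Sigma_J(H)\le\Lambda^{O(1)}$.

A partial design with fewer than $vr$ edges has both a treatment and a block of deficient degree. We may therefore apply Lemma 9 repeatedly, and after $\Lambda^{O(1)}$ steps we reach an equireplicate design $G'$. Each step multiplies $1+\Sigma_J$ by at most $1+\Lambda^{O(1)}/v$, so this quantity never exceeds twice its initial value. Consequently
$$\sum_{j\le J}\big(c_j(G')-c_j(H)\big)_+\le\Lambda^{O(1)}/v .$$
By Lemma 4 and (3), $\Delta_{G'}(s)\le W_H(s)+\varepsilon s/2$ for $s\le T$. With (15), this gives
$$\Delta_{G'}(s)+\beta_G(s)\le\Delta_G(s)+\varepsilon s\qquad(0\le s\le T). \tag{16}$$

**Comparing the designs.** Let $z_i'$ be the eigenvalues for $G'$. At $s=T_1$, inequality (16) yields
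$$\sum_{i\ge1}e^{-T_1z_i'}+\int e^{-T_1z}\,d\mu_G\le\frac2v+\varepsilon T_1\le2\varepsilon T_1\le\frac1e .$$
This has two consequences. First, $z_1'\ge1/T_1$, so the two-sided estimate in (1) applies to both $G$ and $G'$. Second, $\beta_G(s)\le2\varepsilon T_1$ for all $s\ge T_1$. Using (2) and (4), we obtain
$$\int_0^T\beta_G\,d\omega\ge\int_0^\infty\beta_Ge^{-ts}\,d\omega-2rNtT^3-\frac{2\varepsilon T_1}t\ge\frac34\eta N-\frac\eta8 .$$
Integrating (16) now gives
$$E(G)-E(G')\ge\frac34\eta N-\frac\eta8-\varepsilon T^2-\frac4{v^2}>0 .$$
This contradicts optimality. Hence $N=0$, and every design optimal in setting (I) is optimal among equireplicate designs.

### 5.3 Optimal designs have large girth

Let $G$ be optimal in setting (II), with girth $2j_0$. We may assume $m^{j_0}\le v$, so $j_0\le2\log v$. Choose an edge $e=uB$ of a shortest cycle and put $H=G-e$.

Let $\mathcal F$ be the set of edges outside that cycle. In the resolvable case, keep only those whose block is in the same replicate as $B$. Then $|\mathcal F|\ge v/2$.

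For $f\in\mathcal F$, the design $H_f$ of Lemma 9 is obtained from $G$ by interchanging the treatments on two units. It belongs to the same class as $G$. It is connected, because the two new edges and the rest of the cycle join the ends of $f$.

We next bound its spectral gap. For any design, $kC$ is the Laplacian of the concurrence multigraph, which has $(MM^{\mathsf T})_{uw}$ edges between distinct treatments $u,w$. For an equireplicate design its degrees are at most $kr$. If $\iota=\min_{0<|S|\le v/2}|\partial S|/|S|$ is its isoperimetric number, the Cheeger inequalities [16] state that
$$\iota^2/(2kr)\le kz_1\le2\iota .$$
The interchange deletes at most $2k$ edges of this multigraph and leaves it connected. So it reduces every cut by a factor of at most $2k+1$. By (13), $z_1(H_f)\ge\Lambda^{-O(1)}$, uniformly in $f\in\mathcal F$.

Choose $T$ with $\Lambda^3\le T\le\Lambda^{O(1)}$ so that the two-sided estimate in (1) applies to $G$ and to all these $H_f$. Put $J=\lceil10rT\rceil$. By (14) and Lemma 4, $\Sigma_J(H)\le\Sigma_J(G)\le\Lambda^{O(1)}$.

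Take $f\in\mathcal F$ as in Lemma 9. Deleting $e$ and $f$ increases no $c_j$, and lowers $c_{j_0}$ by at least $m^{-j_0}$. The two new edges add at most $\Lambda^{O(1)}/v$ to $\sum_{j\le J}c_j$. Thus (1), (3) and Lemma 4 give
$$0\le E(H_f)-E(G)\le\frac{\Lambda^{O(1)}}v-\frac{m^{-j_0}}{12rT}.$$
Hence $m^{j_0}\ge v\Lambda^{-O(1)}>m^2$. This completes the proof of Theorem 2. Together with Section 5.2, it proves Theorem 1(a) for $m\ge2$ and Theorem 1(b). ∎

## 6. The three exceptional pairs

Let $R_{uw}$ be the effective resistance between treatments $u,w$ in the incidence graph, with unit resistors. It is the squared distance between columns $u$ and $w$ of $(C^+)^{1/2}$, where $C^+$ is the Moore–Penrose inverse. These columns have mean zero. So for any treatment $o$,
$$\Phi_1=\operatorname{tr}C^+\le\sum_uR_{uo}. \tag{17}$$

**The pair $(2,2)$.** A connected design is a unicyclic graph on the treatments. Its number of spanning trees is the length of its cycle. By the matrix-tree theorem, the $v$-cycle is the unique D-optimal design, which completes Theorem 1(a).

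The $v$-cycle is also the only connected equireplicate design, and it has $\Phi_1=(v^2-1)/6$. A star with one extra edge has $\Phi_1\le2v$ by (17).

For the other two pairs we glue small designs at a common treatment $o$, as in the rooted constructions of [12].

**The pair $(k,r)=(3,2)$.** By Theorem 2, every equireplicate design has $\Phi_1\ge(\frac32-o(1))v$. Consider the four blocks
$$\{a_1,a_2,a_3\},\qquad\{o,a_i,b_i\}\quad(i=1,2,3).$$
The series and parallel laws give $R_{a_io}=10/9$ and $R_{b_io}=16/9$. The mean over these six treatments is $13/9<3/2$.

**The pair $(k,r)=(2,3)$.** Every equireplicate design has $\Phi_1\ge(\frac43-o(1))v$. Consider the twelve blocks
$$\{a,a'\},\quad\{o,d\},\quad\{a,b_i\},\{b_i,o\}\ (i=1,2),\quad\{a',c_i\},\{c_i,o\}\ (i=1,2,3).$$
The resistances to $o$ from $a,a',b_i,c_i,d$ are $\frac54,1,\frac{21}{16},\frac54,2$. The mean over these eight treatments is $85/64<4/3$.

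In each case the configuration has $r/k$ blocks per treatment other than $o$. Take as many copies as fit, disjoint apart from $o$. There remain $\ell\le7$ treatments and $r(\ell+1)/k\ge\ell/(k-1)$ blocks. So each remaining treatment can be placed in a block with $o$.

By (17), the resulting design is strictly A-better than every equireplicate design when $v$ is large. This proves Theorem 1(c). ∎
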